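\documentclass[aps,preprint,tightenlines]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{One-loop back-reaction on the spectra of power-law inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I obtain the one-loop scalar and tensor spectra of power-law inflation,
$a\propto t^p$, with all inflaton, graviton and ghost loops included and
with no slow-roll or decoupling approximation. Each spectrum is the linear
one times $1+(GH_k^2/2\pi)[A(p)\ln(\mu/H_k)+B]$, where $H_k$ is the Hubble
rate at horizon exit. The two functions $A(p)$ are found in closed form for
every $p>1$ such that $1/(p-1)$ is not an integer. The two constants $B$ are
absorbed by the two four-derivative couplings of the theory.
Back-reaction does not make the spectra scale invariant. It makes their
tilts run, and the runnings obey a relation with no free parameter.
\end{abstract}

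\maketitle

\noindent PACS numbers: 98.80.Cq, 04.60.-m
\vskip 1cm

Inflation accounts for cosmic structure by stretching vacuum fluctuations
beyond the Hubble radius. These fluctuations gravitate, so they act back on
the expansion and on one another. Power-law inflation \cite{LM} is a natural
place to ask what this does to their spectrum, because its linear theory is
solved exactly for any expansion rate \cite{LS}.
Bellini \cite{Bellini} added the first-order fluctuation of the Hubble
parameter to the inflaton equation, and found a scale-invariant spectrum for
all $p$. The one-loop correction to the expansion rate was studied in
Refs.~\cite{AW,Frob}. Loop corrections to inflationary spectra have been
computed for spectator fields and for potential interactions
\cite{Weinberg,SZ,BGR}, and for gravitons at leading order in slow roll
\cite{DB}. The most complete renormalized results \cite{BP,BCP} hold in the
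decoupling limit, in which $\dot H/H^2\to0$ and the metric does not
fluctuate inside the loop. To my knowledge, the renormalized spectra with
the full inflaton--graviton loop have not been obtained at finite
$\dot H/H^2$. This note obtains them for power-law inflation; the result is
Eqs.~(\ref{main})--(\ref{AT}). The method rests on two known ideas.
Divergences determine logarithms (see Ref.~\cite{CE} for uses in inflation),
and a rescaling symmetry forces the logarithm to be $\ln(H/\mu)$ \cite{SZ}.
For an exponential potential there is an exact scaling law, and it fixes the
whole dependence on the wavenumber.

I use units $8\pi G=1$, signature $(-+++)$, and the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac Y2-V+c_1Y^2+c_2V^2\right],
\qquad Y=(\partial\varphi)^2,\qquad V=V_0e^{-\lambda\varphi}.
\end{equation}
The couplings $c_1,c_2$ are required by renormalization, and count as one
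loop order. Without them there is the attractor $a\propto t^p$, $H=p/t$,
$\dot\varphi=\lambda H$, $V=(3-\epsilon)H^2$, where
\begin{equation}
\epsilon=\frac1p=\frac{\lambda^2}{2},\qquad s=\frac1{p-1},\qquad
\nu=\frac32+s .
\end{equation}
Let $\tau=\int_t^\infty dt'/a=(1+s)/(aH)$ be the conformal time that remains
to elapse. Then $H\propto\tau^{s}$, and the Hubble rate at $k=aH$ on this
solution is $H_k\propto k^{-s}$. On slices of uniform $\varphi$ I write the
spatial metric as $a^2e^{2\zeta}(e^\gamma)_{ij}$, with $\gamma_{ij}$
transverse and traceless \cite{Maldacena}. The observables are the
dimensionless spectra $P_S$ of $\zeta$ and $P_T$ of $\gamma_{ij}$. They are
evaluated in the Bunch--Davies state at a time $\tau_f\to0$.

The mode equation of Ref.~\cite{Bellini} amounts to giving the inflaton
fluctuation a squared mass $V''+3\dot H=(3p-2)/t^2$, which leads to a Hankel
index $3/2$. When the lapse and shift are solved from the Einstein
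constraints, the squared mass on flat slices is instead \cite{MS}
\begin{equation}
V''-\frac1{a^3}\frac{d}{dt}\left(\frac{a^3\dot\varphi^2}{H}\right)
=\frac{6p-2}{t^2}-\frac{6p-2}{t^2}=0 .
\end{equation}
The index is then $\nu$, and the linear spectra are the known ones
\cite{LS},
\begin{equation}\label{tree}
P_T^{(0)}=16\epsilon P_S^{(0)}=\frac{2H_k^2}{\pi^2}
\left[\frac{2^{s}\,\Gamma(\nu)}{\Gamma(3/2)}\right]^2(1-\epsilon)^{2\nu-1}
\propto k^{-2s}.
\end{equation}
Any departure from this tilt has to come from loops or from the couplings
$c_i$.

The form of that departure follows from scaling. Continue the model to $D$
dimensions at fixed $p$, so that $\lambda^2=4\epsilon/(D-2)$, and multiply
the action by $\mu^{D-4}$. Write
$g_{\mu\nu}=a^2(\eta_{\mu\nu}+\psi_{\mu\nu})$ and $\varphi=\varphi_c+f$,
where $\varphi_c$ is the background. Both $aH$ and $d\varphi_c/d\tau$ are
proportional to $1/\tau$, and $a^2V\propto e^{-\lambda f}/\tau^2$. The
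two-derivative action is therefore $\mu^{D-4}\int d^Dx\,a^{D-2}{\cal L}$,
with ${\cal L}$ homogeneous of degree two in $\partial_\mu$ and $1/\tau$ to
all orders in the fluctuations. If coordinates are measured in units of
$1/k$, this action becomes $\mu^{D-4}H_k^{2-D}$ times a functional that
depends on $p$ and $D$ only. The four-derivative terms acquire the factor
$\mu^{D-4}H_k^{4-D}$ in the same way. Hence, for $X=S,T$, the relative
correction at one loop is exactly
\begin{equation}\label{scaling}
\frac{\Delta P_X}{P_X^{(0)}}=H_k^2\left[
\left(\frac{H_k}{\mu}\right)^{D-4}F_X(D,k\tau_f)
+\sum_{i=1}^2c_i^{\rm bare}J_{Xi}(D,k\tau_f)\right].
\end{equation}
Here $F_X$ is the sum of all one-loop graphs, and $J_{Xi}$ comes from one
insertion of $c_i$. Neither contains $H_k$ or $\mu$. I shall find in turn
the poles of $c_i^{\rm bare}$, the functions $J_{Xi}$, and the behaviour of
$F_X$ at late times and at small loop momenta.

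For the poles I use a standard theorem \cite{tHV,KTT}. One-loop ultraviolet
divergences are local; their value on solutions of the field equations is
independent of the gauge; and the remainder is removed by a local
redefinition of the fields. By the scaling above, that redefinition is of
relative order $H^2(\tau_f)$ on the final slice. It disappears from the
observables because $H\to0$ at late times. Only the on-shell divergence is
needed.

That divergence is known \cite{tHV,BKK}, but I rederive it because every
coefficient matters below. In Euclidean signature, with
$v_\mu=\partial_\mu\varphi$, the field equations are
$R_{\mu\nu}=v_\mu v_\nu+Vg_{\mu\nu}$ and $\Box\varphi=V'$. Shift
$g_{\mu\nu}\to g_{\mu\nu}+2h_{\mu\nu}$ and $\varphi\to\varphi+f$, and add the
gauge-fixing term
$(\nabla^\nu h_{\mu\nu}-\frac12\nabla_\mu h-v_\mu f)^2$. With
$\langle h,h\rangle=h_{\mu\nu}h^{\mu\nu}-\frac12h^2$, the quadratic
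Lagrangian on shell is
\begin{align}
{\cal L}_2&=\tfrac12\langle\nabla_\alpha h,\nabla^\alpha h\rangle
+\tfrac12(\partial f)^2+\tfrac12h^{\mu\nu}(Uh)_{\mu\nu}
+2fh^{\mu\nu}\nabla_\mu v_\nu+\tfrac12(2Y+V'')f^2,\nonumber\\
(Uh)_{\mu\nu}&=-2R_{\mu\alpha\nu\beta}h^{\alpha\beta}
+2v_{(\mu}h_{\nu)\alpha}v^\alpha+Vg_{\mu\nu}h .
\end{align}
On symmetric tensors ${\rm tr}\,U=R+5Y+4V$ and
${\rm tr}\,U^2=3R_{\mu\nu\alpha\beta}^2+11Y^2+4YV$. Also $Ug=2Vg$, so $U$
commutes with trace reversal. Let $\simeq$ denote equality on shell up to
total derivatives. Using $(\nabla_\mu v_\nu)^2\simeq V'^2-Y(Y+V)$, the
operator $-\Box-E$ acting on the eleven fields $(h_{\mu\nu},f)$ has
\begin{align}
{\rm tr}\,E&=-(8Y+4V+V''),\nonumber\\
{\rm tr}\,E^2&={\rm tr}\,U^2+8\langle\nabla v,\nabla v\rangle+(2Y+V'')^2
\nonumber\\
&\simeq3R_{\mu\nu\alpha\beta}^2+7Y^2-4YV+4V'^2+4YV''+V''^2 .
\end{align}
The ghosts have $E_{\mu\nu}=Vg_{\mu\nu}-v_\mu v_\nu$. The curvature
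$\Omega_{\mu\nu}$ of the connection obeys
${\rm tr}\,\Omega^2=-6R_{\mu\nu\alpha\beta}^2$ for the bosons and
${\rm tr}\,\Omega^2=-R_{\mu\nu\alpha\beta}^2$ for the ghosts. Each operator
contributes the heat-kernel coefficient \cite{Vass}
\begin{equation}
{\rm tr}\left[\tfrac1{180}(R_{\mu\nu\alpha\beta}^2-R_{\mu\nu}^2)
+\tfrac1{72}R^2+\tfrac16RE+\tfrac12E^2+\tfrac1{12}\Omega^2\right],
\end{equation}
the ghosts with weight $-2$. The Lorentzian counterterm is
$b/[16\pi^2(D-4)]$, where $b$ is the sum:
\begin{align}
b\simeq{}&\tfrac{71}{60}R_{\mu\nu\alpha\beta}^2-\tfrac1{60}R_{\mu\nu}^2
+\tfrac1{24}R^2-R\left(Y+2V+\tfrac16V''\right)\nonumber\\
&+\tfrac52Y^2-4V^2+2V'^2+2YV''+\tfrac12V''^2 .
\end{align}
Now insert $R_{\mu\nu\alpha\beta}^2\simeq4R_{\mu\nu}^2-R^2$,
$R_{\mu\nu}^2=Y^2+2YV+4V^2$, $R=Y+4V$ and $YV''\simeq-V'^2$. This gives
\begin{equation}\label{b}
b\simeq\tfrac{203}{40}Y^2-\tfrac{57}{10}V(Y+2V)+\tfrac16V'^2
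-\tfrac23VV''+\tfrac12V''^2 .
\end{equation}
For $V=0$ this is the result of 't~Hooft and Veltman \cite{tHV}. For
constant $V$ and $\varphi$ it is the value $-\frac{58}5V^2$ of Christensen
and Duff \cite{CD}, plus $\frac15V^2$ from the scalar. It also agrees with
Eq.~(2.47) of the preprint version of Ref.~\cite{BKK}, provided the
coefficient of $V^2$ printed there as $5/2$ is read as $5$, as the
constant-$V$ limit requires.

For the exponential potential, $YV''\simeq-V'^2$ reads $YV\simeq-V^2$.
Every four-derivative term with the same scaling, such as $R^2$, $RV$ or
$Y\Box\varphi$, then reduces to the two kept in Eq.~(\ref{action}). This
reduction is of the kind used in Ref.~\cite{WeinbergEFT}. In particular,
\begin{equation}\label{bare}
c_i^{\rm bare}=c_i(\mu)+\frac{b_i}{16\pi^2(D-4)},\qquad
b_1=\frac{203}{40},\qquad b_2=2\epsilon^2-\epsilon-\frac{57}{10}.
\end{equation}

Next I compute $J_{Xi}$ at $D=4$ and $\tau_f\to0$, beginning with the
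background. With ${\cal X}=\dot\varphi^2/2$, the action (\ref{action}) gives
\begin{equation}
-\dot H={\cal X}+8c_1{\cal X}^2,\qquad
3H^2={\cal X}+V+12c_1{\cal X}^2-c_2V^2,\qquad
\dot V=-\lambda V\sqrt{2{\cal X}} .
\end{equation}
To first order in $c_i$ the attractor has $-\dot H=\epsilon H^2(1+\sigma
H^2)$, ${\cal X}=\epsilon H^2(1+xH^2)$ and $V=(3-\epsilon)H^2(1+yH^2)$. The
three equations become
\begin{equation}
\sigma=x+8\epsilon c_1,\qquad
\epsilon x+(3-\epsilon)y=(3-\epsilon)^2c_2-12\epsilon^2c_1,\qquad
x=2(\sigma+y),
\end{equation}
from which
\begin{equation}\label{sigma}
\sigma=-\frac{2\left[4\epsilon(3-2\epsilon)c_1+(3-\epsilon)^2c_2\right]}
{3(1-\epsilon)} .
\end{equation}
Normalize $a$ so that it approaches the unperturbed solution at late times.
Integration then gives
\begin{equation}
a\propto H^{-p}\left[1+\frac p2\sigma H^2\right],\qquad
\tau\propto H^{p-1}\left[1-\frac{(p+2)(p-1)}{2(p+1)}\sigma H^2\right].
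\end{equation}
At fixed $\tau$, therefore, $\Delta\ln a^2=-p\sigma H^2/(p+1)$.

The quadratic Lagrangians in conformal time are \cite{GM}
\begin{equation}
\frac{a^2}8\left[(\partial_\tau\gamma_{ij})^2-(\nabla\gamma_{ij})^2\right],
\qquad
-\frac{a^2\dot H}{H^2}
\left[\frac{(\partial_\tau\zeta)^2}{c_s^2}-(\nabla\zeta)^2\right],
\end{equation}
with $c_s^{-2}=1+16\epsilon c_1H^2$. For a single mode $\chi$, both have the
form
\begin{equation}\label{quad}
\frac{z^2}2\left[(1+uH^2)(\partial_\tau\chi)^2-(1+wH^2)k^2\chi^2\right],
\qquad z^2=z_*^2(k\tau)^{1-2\nu},\qquad H^2=H_*^2(k\tau)^{2s},
\end{equation}
where $H_*=H_k(1+s)^{-s}$ and
\begin{equation}\label{uw}
u_T=w_T=-\frac{p\sigma}{p+1},\qquad w_S=\frac{\sigma}{p+1},\qquad
u_S=w_S+16\epsilon c_1 .
\end{equation}

The late-time wavefunction of such a mode is $\exp(i{\cal S}\chi^2)$, so its
spectrum is proportional to $1/{\rm Im}\,{\cal S}$. Here ${\cal S}$ is the
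action of the solution that equals one at late times and behaves as
$e^{-ik\tau}$ at early times. For $u=w=0$ this solution is
${\cal K}(ik\tau)$, with
${\cal K}(r)=r^\nu K_\nu(r)/[2^{\nu-1}\Gamma(\nu)]$. Its nonanalytic term
$\Gamma(-\nu)(r/2)^{2\nu}/\Gamma(\nu)$ gives
\begin{equation}
{\rm Im}\,{\cal S}=\frac{\pi kz_*^2}{2^{2\nu}\Gamma(\nu)^2}.
\end{equation}
The first-order change of ${\cal S}$ is the perturbation in Eq.~(\ref{quad})
evaluated on this solution. Note that $z^2H^2\propto\tau^{-2}$ for every
$p$. Rotating the contour to real $r=ik\tau$,
\begin{equation}
\Delta{\cal S}=-\frac i2kz_*^2H_*^2\int_{ik\tau_f}^\infty\frac{dr}{r^2}
\left[u\,{\cal K}'(r)^2+w\,{\cal K}(r)^2\right].
\end{equation}
The lower limit produces a divergence $\propto1/\tau_f$. It is real, so it
affects only the phase of the wavefunction, and the finite part of the
integral remains. Since $(r^\nu K_\nu)'=-r^\nu K_{\nu-1}$,
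\begin{equation}
\frac{\Delta P}{P}=\frac{2H_*^2}{\pi}\,{\rm f.p.}\!\int_0^\infty dr\,
r^{2\nu-2}\left[uK_{\nu-1}^2+wK_\nu^2\right].
\end{equation}
The finite part is the analytic continuation of
\begin{equation}
\int_0^\infty dr\,r^{2m-1}K_\rho^2
=\frac{\sqrt\pi\,\Gamma(m)\Gamma(m+\rho)\Gamma(m-\rho)}{4\,\Gamma(m+1/2)}
\end{equation}
to $m=\nu-1/2$. Thus
\begin{equation}\label{lemma}
\frac{\Delta P}{P}=\frac{WH_k^2}2\left[u-(3+4s)w\right],\qquad
W=\frac{\Gamma(1+s)\,\Gamma(3/2+2s)}{(1+s)^{2s}\,\Gamma(3/2+s)} .
\end{equation}
Inserting Eq.~(\ref{uw}),
\begin{equation}\label{J}
\sum_ic_iJ_{Ti}=\frac{W\sigma}{1-\epsilon},\qquad
\sum_ic_iJ_{Si}=\epsilon W\left[8c_1-\frac{\sigma}{1-\epsilon}\right].
\end{equation}

The Weyl term $c\,C_{\mu\nu\alpha\beta}^2$ provides a check that is exact in
$p$. On shell it equals $\frac43c(Y^2-V^2)$. Then
$\sigma=8(1-\epsilon)c$, and the two expressions in Eq.~(\ref{J}) become
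$8cW$ and $\frac83\epsilon cW$. Treated directly, this term leaves the
background unchanged. On the linear solutions it adds
$2c(aH)^2(\partial_\tau\gamma_{ij})^2$ and
$\frac{16}3c\epsilon^2(aH)^2(\partial_\tau\zeta)^2$ to the quadratic
Lagrangians. So $w=0$, $u_T=16c$ and $u_S=16\epsilon c/3$, and
Eq.~(\ref{lemma}) returns the same two values.

It remains to show that $F_X$ has a limit as $\tau_f\to0$, and that the only
pole of this limit at $D=4$ is the ultraviolet one. From here on $s$ is not
an integer, which includes all $p>2$. I use the gauge of Iliopoulos, Tomaras,
Tsamis and Woodard \cite{ITTW,AW}. It respects the scaling, and its vertices
are local. Every propagator, ghosts included, is a constant combination of
three scalar ones. At $D=4$ their modes of momentum $q$ are
\begin{equation}\label{modes}
\tau^\nu H^{(1)}_{\nu_I}(q\tau),\qquad \nu_I=\nu,\ \ \nu-1,\ \ |\nu-2| .
\end{equation}
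The tadpoles are pure powers of $\tau$, and they shift the background by an
amount $\propto H^2\propto\tau^{2s}$. Being isotropic, they source only the
first and third types in Eq.~(\ref{modes}). The homogeneous solutions of
these types are $1$, $\tau^{3+2s}$, $\tau^2$ and $\tau^{1+2s}$, so there is
no resonance for $s\neq1$. The power solution is the corrected attractor.
The back-reaction on the expansion enters $F_X$ through it.

For $k\tau_f\ll1$, the method of regions \cite{regions} splits a loop into a
soft part, $q\sim k$, and a hard part, $q\sim1/\tau_f$. The hard part carries
an extra factor $\tau_f^{1-D}$ from the momentum measure. For generic $D$ the
two parts thus consist of different powers of $\tau_f$, and each is gauge
independent by itself.

In the hard part the loop is expanded in $k$, and locality of the vertices
excludes negative powers. The inverse Laplacians that extract $\zeta$ and
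$\gamma_{ij}$ from the metric can produce a term of order $1/k$. That term is
a rigid displacement of the short modes, and drops out by translation
invariance. By causality, at least one of the two lines that join the loop to
the observables is retarded, and hence of order $\tau_f/a^{D-2}$. The other
is at most of the order of the linear spectrum. The loop, with its time
integrals, scales as $\tau_f^{1-D}$. Relative to the linear spectrum, the
hard part is therefore of order
$(a\tau_f)^{2-D}\propto H^{D-2}(\tau_f)$. A hard loop that ends on the
observable itself has the same scaling. All these terms vanish as positive
powers of $\tau_f$.

The soft part can be examined in the comoving gauge, where only $\zeta$ and
$\gamma_{ij}$ propagate. In the Keldysh basis, the vertices linear in the
difference field generate the classical solution by iteration. At every order
of that iteration $g_{ij}/a^2$ tends to a limit, with corrections
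$O(\tau^2)$; this is the nonlinear freezing of the classical attractor
\cite{freeze}. The only other vertex that contributes at one loop is cubic in
the difference field. It has three retarded lines, each $O(\tau/a^2)$, and
is itself $O(a^2/\tau^2)$, so its time integral converges at late times. The
soft part therefore has a limit, in agreement with the constancy theorems of
Ref.~\cite{constancy}. Poles can be exchanged between the two parts only when
their powers of $\tau_f$ coincide, and no hard power is zero. Late times thus
add no pole to the limit.

Consider finally a loop momentum $q\to0$. The singular part of a propagator
built from Eq.~(\ref{modes}) is $q^{-2\nu_I}$ times a power series in $q^2$.
The rest of the graph has an expansion in terms homogeneous in the vector
$\vec q$, because the $i\varepsilon$ prescription and the lines of momentum
$k$ make the time integrals converge. Terms of odd degree are odd under
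$\vec q\to-\vec q$, and vanish in the angular integral. The term of degree
$-2$ from the inverse Laplacians is again a rigid displacement, and cancels.
The only integrals that can diverge are then
\begin{equation}\label{IR}
\int_0dq\,q^{2n-1-2s},\qquad n=0,1,2,\dots
\end{equation}
In dimensional regularization they have no pole unless $s$ is an integer. The
same exceptional values occur in the free propagator \cite{JMPW}.

Dimensional regularization discards the power divergences in Eq.~(\ref{IR}),
so I should say what they are. With a cutoff $q>k_0$, the $n$th term adds a
relative correction proportional to
$H_k^2(k_0/k)^{2n-2s}=H_{k_0}^2(k_0/k)^{2n}$. For $p>2$ only $n=0$ diverges
as $k_0\to0$. This term is the known rescaling of coordinates by very long
modes \cite{IRrefs}. It does not depend on $k$, so it changes neither tilts
nor runnings. For $1<p<2$ there are also terms with $1\le n<s$. They describe
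tidal effects of the longest modes, depend on how the state is cut off, and
are not included below.

The limit $\tau_f\to0$ can now be taken in Eq.~(\ref{scaling}). Its only pole
must cancel against Eq.~(\ref{bare}), so
\begin{equation}
F_X(D,0)=-\frac{\sum_ib_iJ_{Xi}}{16\pi^2(D-4)}+O(1),
\end{equation}
where the $O(1)$ term depends on $p$ alone. Expanding $(H_k/\mu)^{D-4}$ and
restoring $G$, I obtain
\begin{equation}\label{main}
P_X(k)=P_X^{(0)}(k)\left\{1+\frac{GH_k^2}{2\pi}
\left[A_X(p)\ln\frac{\mu}{H_k}+B_X(\mu)\right]\right\},
\end{equation}
with $B_X$ independent of $k$ and $A_X=\sum_ib_iJ_{Xi}$. Setting $c_i=b_i$ in
Eqs.~(\ref{sigma}) and (\ref{J}) gives
\begin{align}
A_S&=W\,\frac{96p^4-357p^3+386p^2-130p+20}{15\,p^3(p-1)^2},\label{AS}\\
A_T&=W\,\frac{513p^4-861p^3+223p^2+130p-20}{15\,p^2(p-1)^2},\label{AT}
\end{align}
with $W$ as in Eq.~(\ref{lemma}). For large $p$ one has $W\to1$,
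$A_S\sim32/(5p)$ and $A_T\to171/5$. The combination
$A_S+A_T/p=203W/(5p)$ contains only the coefficient of 't~Hooft and Veltman.
It measures a running of the sound speed, $c_s^{-2}-1=16\epsilon c_1H^2$,
which vanishes in the decoupling limit.

Each $B_X$ is $16\pi^2\sum_ic_i(\mu)J_{Xi}$ plus a number that depends on $p$
and on the subtraction scheme. I have not computed those two numbers, and
they do not affect the predictions for the spectra. Indeed, the two
expressions in Eq.~(\ref{J}) determine $\sigma$ and $c_1$, and then $c_2$
through Eq.~(\ref{sigma}). The map $(c_1,c_2)\mapsto(B_S,B_T)$ is therefore
invertible, and any change in the finite parts is undone by a change of the
couplings. Equation~(\ref{main}), with $B_S$ and $B_T$ free, is the complete
one-loop prediction of the action (\ref{action}) for the two spectra.

The logarithm, on the other hand, cannot be imitated by the couplings, since
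$H_k$ varies with $k$. Define the tilts $n_X=d\ln P_X/d\ln k$, so that
$n_S=0$ means scale invariance, and the runnings $\alpha_X=dn_X/d\ln k$. From
$d\ln H_k/d\ln k=-s$,
\begin{equation}\label{tilt}
n_X=-\frac2{p-1}\left\{1+\frac{GH_k^2}{2\pi}
\left[A_X\left(\ln\frac\mu{H_k}-\frac12\right)+B_X\right]\right\}.
\end{equation}
This could vanish only if the loop were as large as the linear term, that is,
outside perturbation theory. One more derivative gives
\begin{equation}
\alpha_X+2s\,(n_X+2s)=-2s^2A_X\frac{GH_k^2}{2\pi},
\end{equation}
in which $\mu$, $c_1$ and $c_2$ no longer appear. Subtract the tensor
equation from the scalar one. Every term left is of one-loop order, so $2s$
may be replaced by $-n_T$:
\begin{equation}\label{relation}
\alpha_S-\alpha_T-n_T(n_S-n_T)=\frac{n_T^2}{2}\,(A_T-A_S)\,
\frac{GH_k^2}{2\pi}.
\end{equation}
On the right, $p=1-2/n_T$, and $H_k$ is fixed by $P_T$ through
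Eq.~(\ref{tree}). This is a relation among observables with no free
parameter. For $p\gg1$ its right-hand side is $\frac{171}{320}n_T^2P_T$,
far too small to be measured.

In conclusion, I have found how the back-reaction of inflaton and graviton
fluctuations changes the spectra of power-law inflation at one loop, exactly
in $p$. The scalar spectrum behaves as
\begin{displaymath}
P_S\propto k^{-2/(p-1)}\left\{1+\frac{GH_k^2}{2\pi}
\left[A_S(p)\ln\frac\mu{H_k}+B_S\right]\right\},
\end{displaymath}
in place of the flat spectrum of Ref.~\cite{Bellini} or the pure power of
linear theory \cite{LS}. The tensor spectrum has the same form. The
coefficients (\ref{AS}) and (\ref{AT}) are fixed by general relativity and
the exponential potential, and they lead to the relation (\ref{relation}).
The values $p=2,3/2,4/3,\dots$, where infrared logarithms can appear, are not
covered.

\end{document}
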